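\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\ilim{\underleftarrow{\lim}}

\begin{document}

\title{Expansive actions of diagonal maps on chainable continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Kato and Mouron, no chainable continuum, and more generally no tree-like continuum, has an expansive homeomorphism. We prove that both theorems fail for two commuting homeomorphisms: the tent maps $T_2$ and $T_3$ induce an expansive $\Z^2$-action on a Knaster continuum. We then classify the expansive actions of finitely generated groups of subexponential growth on all Knaster continua. Each of them is conjugate to an affine action, and an arithmetic condition decides which affine actions are expansive. As an application, a group of polynomial growth acts expansively on some tree-like continuum if and only if it is not virtually cyclic.
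\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An action of a group $G$ on a compact metric space $X$ is {\em expansive} if there is $c>0$ such that any two distinct points are moved more than $c$ apart by some element of $G$. Deciding which continua carry such actions is an old problem, shared by topological dynamics and continuum theory. The first example of an expansive homeomorphism of a continuum was the shift on the dyadic solenoid, due to Williams \cite{Wil}.

The solenoid is an inverse limit of circles, and circles cannot be replaced by arcs or trees. Kato \cite{Kato-chain} proved that inverse limits of arcs ({\em chainable} continua) have no expansive homeomorphisms, and Mouron \cite{Mou-tree} proved the same for inverse limits of trees ({\em tree-like} continua). There are analogous theorems for Suslinian continua \cite{Kato-sus} and for hereditarily indecomposable continua \cite{KM}.

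Some of the one-dimensional obstructions are known to persist for larger groups. Liang, Shi, Xie and Xu \cite{LSXX} showed that no group of subexponential growth acts expansively on a Suslinian continuum, and Shi, Wang, Xie and Xu \cite{SWXX} excluded polycyclic groups on the circle. On the other hand, infinite-dimensional continua can carry expansive $\Z^2$-actions (Shi and Zhou, see also \cite{MT}), and Mouron constructed continua with an expansive action of $\Z^{n+1}$ but none of $\Z^n$. For these examples we rely on the account in \cite{SWXX}. We ask whether the theorems of Kato and Mouron persist for $\Z^2$. We are not aware of an earlier answer.

The answer comes from {\em diagonal maps}. If $f,g\colon I\to I$ are commuting maps of the unit interval, then $(x_0,x_1,\ldots)\mapsto(g(x_1),g(x_2),\ldots)$ is a self-map of $\ilim(I,f)$. Anu\v si\'c and Mouron \cite{AM} proved that its entropy is the larger of the entropies of $f$ and $g$, provided that $f$ and $g$ are piecewise monotone and strongly commute. Their basic examples are the symmetric tent maps $T_p,T_q$ with coprime numbers $p,q$ of laps, see also \cite{AM2}. We study the group generated by such maps rather than one map at a time.

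\medskip
{\bf Theorem\,\ref{thm:exist}.} Let $p,q\geq2$ be coprime. For any distinct $x,y\in I$ there are $a,b\geq0$ such that
$$|T_p^aT_q^b(x)-T_p^aT_q^b(y)|\geq\frac1{pq}.$$
Consequently, $T_p$ and $T_q$ induce an expansive $\Z^2$-action on the chainable continuum $\ilim(I,T_{pq})$.
\medskip

In particular, a one-dimensional plane continuum which does not separate the plane can carry an expansive $\Z^2$-action. Rank two matters for the following reason. Under a single tent map, two close points drift apart until a certain moment, and one fold at that moment brings them together again. For two commuting maps the moment is replaced by a whole path in $\Z^2$, and no fold is present along all of that path.

Inverse limits of tent maps $T_{n_i}$ are called {\em Knaster continua}. They are the quotients $K_H$ of solenoids by $x\mapsto-x$, where $H\subseteq\Q$ is the dual group of the solenoid. Diagonal maps of tent maps correspond to multiplications by rational numbers. Our second result says that, for groups of subexponential growth, these are essentially the only source of expansive actions on Knaster continua.

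\medskip
{\bf Theorem\,\ref{thm:rigid}.} Let $G$ be a finitely generated group of subexponential growth. An action of $G$ on a Knaster continuum $K_H$ is expansive if and only if it is topologically conjugate to an affine action whose group of multipliers $\Gamma\subseteq\Q_{>0}$ satisfies the following:
\begin{itemize}
\item[(i)] $H$ is a finitely generated $\Z[\Gamma]$-module, and
\item[(ii)] $\Gamma$ has no opposite places.
\end{itemize}
\medskip

Condition (ii) means that no two of the non-zero functions $\gamma\mapsto\log|\gamma|_\nu$ on $\Gamma$, where $\nu$ is a prime or $\infty$, are negative multiples of each other. It follows that a Knaster continuum carries an expansive $\Z^2$-action exactly when it is homeomorphic to $\ilim(I,T_N)$ for some $N$ with at least two prime divisors. For example, the buckethandle $\ilim(I,T_2)$ has no expansive action of any $\Z^d$.

Finally, we show that among groups of polynomial growth Mouron's theorem cannot be extended at all.

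\medskip
{\bf Corollary\,\ref{cor:poly}.} A finitely generated group of polynomial growth acts expansively on some tree-like continuum if and only if it is not virtually cyclic.
\medskip

The same construction works for some torsion groups, including the first Grigorchuk group. We do not decide whether every finitely generated group which is not virtually cyclic has such an action, nor whether $\Z^2$ acts expansively on the pseudo-arc.

Section~\ref{sec:prel} collects what we need about expansive actions and Knaster continua. Theorem~\ref{thm:exist} is proved by an elementary argument in Section~\ref{sec:tent}. In Section~\ref{sec:linear} we replace that argument by convex geometry and determine which groups of multiplications are expansive. Section~\ref{sec:rigid} contains the proof of Theorem~\ref{thm:rigid}, and Section~\ref{sec:tree} treats other groups.

\section{Preliminaries}\label{sec:prel}

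A {\em continuum} is a compact connected metric space with more than one point. It is {\em tree-like} if for every $\eps>0$ it maps onto a tree with all fibers of diameter less than $\eps$. Groups act by homeomorphisms, not necessarily faithfully. In a finitely generated group $G$ we write $|g|$ for the word length and $B_k=\{g:|g|\leq k\}$. The group has {\em subexponential growth} if $\frac1k\log|B_k|\to0$.

Uniform continuity gives two facts which we use without comment. An action is expansive if and only if its restriction to a subgroup of finite index is expansive. Also, an action on $X$ is expansive if there are $c>0$ and a continuous map $\Phi$ from $X$ to a metric space such that for all $x\neq y$ there is $g$ with $d(\Phi(gx),\Phi(gy))\geq c$.

For $a\in\R/\Z$ let $\|a\|$ be the distance from $a$ to $0$. The symmetric tent map $T_n$ of $I=[0,1]$ is determined by $T_n(2\|a\|)=2\|na\|$, so $T_m\circ T_n=T_{mn}$. Note that
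\begin{equation}\label{eq:min}
\big|\,\|a\|-\|b\|\,\big|=\min\{\|a+b\|,\|a-b\|\}.
\end{equation}

Given integers $n_i\geq2$, the {\em Knaster continuum} $\ilim(I,T_{n_i})$ consists of all $(x_0,x_1,\ldots)$ with $T_{n_i}(x_i)=x_{i-1}$ for $i\geq1$. Put $m_0=1$, $m_i=n_1\cdots n_i$, and
$$H=\bigcup_{i\geq0}\frac1{m_i}\Z,\qquad \Sigma_H=\mathrm{Hom}(H,\R/\Z),\qquad K_H=\Sigma_H/\{\pm1\}.$$
The compact group $\Sigma_H$ is a {\em solenoid}. We write $[x]$ for the class of $x$ in $K_H$, and put $\pi_r([x])=2\|x(r)\|$ for $r\in H$. The map $(\pi_{1/m_i})_{i\geq0}$ is a homeomorphism of $K_H$ onto $\ilim(I,T_{n_i})$. Indeed, it is onto by compactness, and if $x(1/m_i)=\pm y(1/m_i)$ for all $i$, then one sign occurs infinitely often, so $x=\pm y$. We identify the two spaces.

Let $U(H)=\{\lambda\in\Q_{>0}:\lambda H=H\}$. This group acts on $\Sigma_H$ by $(\lambda x)(r)=x(\lambda r)$, and on $K_H$ by $\Psi_\lambda([x])=[\lambda x]$. If all $n_i$ equal $n$, then $H=\Z[1/n]$, and for $m/n\in U(H)$ we get the diagonal map
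$$\Psi_{m/n}((x_0,x_1,x_2,\ldots))=(T_m(x_1),T_m(x_2),\ldots).$$

The group $E=\{b\in\Sigma_H:2b=0\}$ is dual to $H/2H$. So it has at most two elements, and $U(H)$ fixes them. An action of $G$ on $K_H$ is {\em affine} if it has the form $g[x]=[\lambda_gx+b_g]$ for homomorphisms $\lambda\colon G\to U(H)$ and $b\colon G\to E$. Its {\em group of multipliers} is $\Gamma=\{\lambda_g:g\in G\}$. Passing to the kernel of $b$, we see that an affine action is expansive if and only if the action $(\Psi_\gamma)_{\gamma\in\Gamma}$ is expansive.

Define $\iota\colon\R\to\Sigma_H$ by $\iota(t)(r)=rt \bmod 1$. This is an injective homomorphism, and $\lambda\iota(t)=\iota(\lambda t)$. The cosets of $\iota(\R)$ are called {\em leaves}, and we give them the orientation and length of $\R$. Locally $\Sigma_H$ is the product of a Cantor set and an open arc of a leaf. Every path in $\Sigma_H$ has the form $s\mapsto x+\iota(\alpha(s))$ with $\alpha$ continuous.

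\section{Two commuting tent maps}\label{sec:tent}

By \eqref{eq:min}, separating two points of the interval amounts to moving two points of the circle away from $0$ at the same time.

\begin{lemma}\label{lem:two}
Let $2\leq p<q$ be coprime and let $c=1/(2pq)$. For any non-zero $u,w\in\R/\Z$ there is $n=p^aq^b$, with $a,b\geq0$, such that $\|nu\|\geq c$ and $\|nw\|\geq c$.
\end{lemma}
\begin{proof}
Suppose there is no such $n$. We may assume that $t:=\|u\|\leq\|w\|$. Taking $n=1$ gives $0<t<c$.

Let $k_0$ be the smallest power of $p$ with $k_0t\geq c$. As long as $p$ divides $k_j$, define
$$k_{j+1}=\begin{cases}k_j/p, & k_jt\geq pc,\\ qk_j, & k_jt<pc.\end{cases}$$
By induction, $c\leq k_jt<pqc=1/2$. Since $q>p$, each multiplication is followed by a division. So the sequence ends with some $k_l$ which is a power of $q$.

For every $j$ we have $\|k_ju\|=k_jt\geq c$. Hence $k_jw$ has a representative $\eps_j\in(-c,c)$. If $k_{j+1}=qk_j$, then $\eps_{j+1}-q\eps_j$ is an integer of absolute value less than $(q+1)c<1$, so it is zero. In the same way, $\eps_j=p\eps_{j+1}$ if $k_j=pk_{j+1}$. Thus $\eps=\eps_j/k_j$ does not depend on $j$, and
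$$k_0(w-\eps)=k_l(w-\eps)=0\quad\text{in }\R/\Z.$$
As $k_0$ and $k_l$ are coprime, $w=\eps$ in $\R/\Z$. Then $\|w\|\leq|\eps|<c/k_0\leq t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $p,q\geq2$ be coprime. For any distinct $x,y\in I$ there are $a,b\geq0$ such that $|T_p^aT_q^b(x)-T_p^aT_q^b(y)|\geq1/(pq)$. Consequently, $T_p$ and $T_q$ induce an expansive $\Z^2$-action on the chainable continuum $\ilim(I,T_{pq})$.
\end{theorem}
\begin{proof}
The numbers $u=(x+y)/2$ and $w=(x-y)/2$ are not integers, and \eqref{eq:min} gives
$$|T_n(x)-T_n(y)|=2\min\{\|nu\|,\|nw\|\}.$$
So the first claim follows from Lemma~\ref{lem:two}.

The homeomorphisms $\Psi_p$ and $\Psi_q$ of $\ilim(I,T_{pq})$ commute, and they apply $T_p$ and $T_q$ to every coordinate. If two points differ in the $i$th coordinate, their images under $\Psi_{pq}^{-i}$ differ in the $0$th coordinate. After a further $\Psi_p^a\Psi_q^b$, the $0$th coordinates differ by at least $1/(pq)$.
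\end{proof}

\section{Expansive groups of diagonal maps}\label{sec:linear}

In this section $\Gamma$ is a finitely generated subgroup of $U(H)$, and $\Z[\Gamma]$ is the subring of $\Q$ which it generates. Then $\Z[\Gamma]=\Z[1/N]$, where $N$ is the product of the primes occurring in numerators and denominators of elements of $\Gamma$ in lowest terms.

Assume that $\Gamma$ is non-trivial. Choose a basis $\gamma_1,\ldots,\gamma_d$ of $\Gamma$, and write $\gamma^n=\gamma_1^{n_1}\cdots\gamma_d^{n_d}$ for $n\in\Z^d$. Let $S$ consist of $\infty$ and the prime divisors of $N$. For $\nu\in S$ let $|\cdot|_\nu$ be the usual or the $\nu$-adic absolute value, and let $\chi_\nu$ be the linear functional on $\R^d$ with
$$\chi_\nu(n)=\log|\gamma^n|_\nu,\qquad n\in\Z^d.$$
All $\chi_\nu$ are non-zero, and their sum is zero.

\begin{definition}
Two non-zero functionals are {\em opposite} if one is a negative multiple of the other. The group $\Gamma$ has {\em no opposite places} if no two of the functionals $\chi_\nu$, $\nu\in S$, are opposite.
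\end{definition}

This is the analogue of the ``totally non-symplectic'' condition on Lyapunov exponents, which Katok, Ni\c tic\u a and T\"or\"ok \cite{KNT} used to study cocycles. It enters our proof through the next lemma.

\begin{lemma}\label{lem:convex}
Let $L=\max_iA_i$ and $L'=\max_jA'_j$ be maxima of finite non-empty families of non-constant affine functions on $\R^d$. Assume that no two of all their linear parts are opposite. Let $a\in\R$ be such that $\{L<a\}\neq\emptyset$. Then:
\begin{enumerate}
\item the set $\{L=a\}$ is non-empty and connected;
\item if $L'\leq b$ on $\{L=a\}$, then $L'\leq b$ on $\{L\leq a\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Denote the linear parts by $\ell_i$ and $\ell_j'$. Two non-zero functionals which are not opposite are both positive at some vector.

(1) Fix $s_0$ with $L(s_0)<a$. For a unit vector $e$ put
$$\mu(e)=\max_i\frac{\ell_i(e)}{a-A_i(s_0)}.$$
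For $t>0$ we have $L(s_0+te)=a$ if and only if $t\mu(e)=1$. So $\{L=a\}$ is the image of $\{\mu>0\}$ under the continuous map $e\mapsto s_0+e/\mu(e)$. The set $\{\mu>0\}$ is the union of the open hemispheres $\{\ell_i>0\}$. Any two of them meet, so the union is connected.

(2) Let $L(s)<a$ and fix $j$. Choose $e$ with $\ell_1(e)>0$ and $\ell'_j(e)>0$. Then $L(s+te)=a$ for some $t>0$, and $A_j'(s)\leq A_j'(s+te)\leq b$.
\end{proof}

When $H=\Z[1/N]$ we use the standard description (see \cite{LW})
$$\Sigma_H=V/\Z[1/N],\qquad V=\R\times\prod_{p\mid N}\Q_p,$$
in which $\Z[1/N]$ is embedded diagonally and $\Gamma$ acts by multiplication in every coordinate. Put $|v|=\max_{\nu\in S}|v_\nu|_\nu$. Let $\rho(x)$ be the minimum of $|v|$ over all lifts $v\in V$ of $x\in\Sigma_H$. Then
\begin{equation}\label{eq:metric}
d([x],[y])=\min\{\rho(x+y),\rho(x-y)\}
\end{equation}
is a metric on $K_H$. Every non-zero $r\in\Z[1/N]$ satisfies $\prod_{\nu\in S}|r|_\nu\geq1$. Therefore distinct lifts of a point are at distance at least $1$, and $\rho(x)=|v|$ whenever $v$ is a lift of $x$ with $|v|\leq1/2$.

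\begin{proposition}\label{prop:two}
Let $H=\Z[1/N]$, and assume that $\Gamma$ has no opposite places. There is $c>0$ such that for any non-zero $u,w\in\Sigma_H$ there is $\gamma\in\Gamma$ with $\rho(\gamma u)\geq c$ and $\rho(\gamma w)\geq c$.
\end{proposition}
\begin{proof}
For $v\in V\setminus\{0\}$ define a function on $\R^d$ by
$$L_v(s)=\max\{\chi_\nu(s)+\log|v_\nu|_\nu:\ \nu\in S,\ v_\nu\neq0\}.$$
Thus $L_v(n)=\log|\gamma^nv|$ for $n\in\Z^d$, and Lemma~\ref{lem:convex} applies to any two of these functions. Choose $M>0$ such that all $\chi_\nu$, and hence all $L_v$, are $M$-Lipschitz in the maximum norm. Put
$$c=\tfrac12e^{-3M},\qquad a=\log c+2M.$$
Suppose that $u,w\neq0$ and $\min\{\rho(\gamma u),\rho(\gamma w)\}<c$ for all $\gamma\in\Gamma$.

{\em Claim. If $v$ is a lift of one of $u,w$ and $L_v(0)<a$, then the other one has a lift $v'$ such that $L_{v'}\leq a-M$ on $\{L_v\leq a\}$.}

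By symmetry we may assume that $v$ lifts $u$. Let $s\in Z:=\{L_v=a\}$, and choose $n\in\Z^d$ within distance $1$ of $s$. Then
$$c<e^{a-M}\leq|\gamma^nv|\leq e^{a+M}=\tfrac12.$$
So $\rho(\gamma^nu)>c$, and therefore $\rho(\gamma^nw)<c$. Thus $w$ has a lift $v'$ with $L_{v'}(n)<\log c$, and this lift satisfies $L_{v'}(s)<a-M$. No other lift of $w$ satisfies the last inequality, because it implies $|\gamma^nv'|<e^a<1/2$.

We have shown that the relatively open sets $Z\cap\{L_{v'}<a-M\}$, where $v'$ ranges over the lifts of $w$, are disjoint and cover $Z$. By Lemma~\ref{lem:convex}(1) one of them equals $Z$. Now Lemma~\ref{lem:convex}(2) proves the claim.

We may assume that $\rho(u)<c$. Let $v$ be a lift of $u$ with $|v|<c$. The claim gives a lift $v'$ of $w$ with $L_{v'}\leq a-M$ on $\{L_v\leq a\}$. In particular $L_{v'}(0)<a$. Applying the claim to $v'$, we get a lift $v''$ of $u$ such that
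$$L_{v''}\leq a-M\quad\text{on }\{L_{v'}\leq a\}\supseteq\{L_v\leq a\}.$$
Evaluating at $0$ gives $|v''|<1/2$, so $v''=v$. Hence $L_v\leq a-M$ on the non-empty set $\{L_v=a\}$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:linear}
A finitely generated group $\Gamma\subseteq U(H)$ acts expansively on $K_H$ if and only if
\begin{itemize}
\item[(i)] $H$ is a finitely generated $\Z[\Gamma]$-module, and
\item[(ii)] $\Gamma$ has no opposite places.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose (i) fails. Every neighborhood of $0$ in $\Sigma_H$ contains the annihilator of a finite subset of $H$. That subset generates a proper $\Z[\Gamma]$-submodule, on which some non-zero $x\in\Sigma_H$ vanishes. The orbit of $x$ stays in the given neighborhood, and $[x]\neq[0]$. So the action is not expansive.

Suppose (i) holds. Since $H$ is not cyclic, $\Gamma$ is non-trivial. The ring $\Z[1/N]$ is a principal ideal domain, so $H$ is isomorphic to it as a module, and we may take $H=\Z[1/N]$.

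Assume (ii). If $[x]\neq[y]$, then $u=x+y$ and $w=x-y$ are non-zero. By Proposition~\ref{prop:two} and \eqref{eq:metric}, the action is expansive.

Assume instead that $\chi_\nu$ and $\chi_{\nu'}$ are opposite, and let $0<\eps<1/4$. Take non-zero $u,w\in V$ with $|u|,|w|<\eps$, supported on the coordinates $\nu$ and $\nu'$, respectively. Let $x,y\in\Sigma_H$ be the images of $u+w$ and $u-w$. Then $[x]\neq[y]$, since $2u$ and $2w$ have non-zero images. For every $\gamma\in\Gamma$ we have $|\gamma|_\nu\leq1$ or $|\gamma|_{\nu'}\leq1$, so
$$d([\gamma x],[\gamma y])\leq\min\{|2\gamma u|,|2\gamma w|\}<2\eps.$$
Thus the action is not expansive.
\end{proof}

\begin{example}
Let $p,q\geq2$ be any integers. Then $\Psi_p$ and $\Psi_q$ generate an expansive action on $\ilim(I,T_{pq})$ if and only if $\log p/\log q$ is irrational. Indeed, (i) holds. The functionals of the primes are non-positive on $p$ and $q$, so no two of them are opposite. Finally, $\chi_\infty$ is injective on $\Z^d$, so it is opposite to the functional of a prime exactly when $d=1$.

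Rank two is not sufficient in general. The group generated by $2/3$ and $5$ is not expansive on $\ilim(I,T_{30})$, because $\chi_2$ and $\chi_3$ are opposite.
\end{example}

\section{Expansive actions on Knaster continua}\label{sec:rigid}

We now consider arbitrary actions. Kwapisz \cite{Kw} described the homeomorphisms of solenoids and Knaster continua up to homotopy, and showed that those of positive entropy are semiconjugate to algebraic ones. The following lemma is essentially part of that description. We include a proof because the lifts have to form a group.

\begin{lemma}\label{lem:lift}
Every action of a group $G$ on $K_H$ lifts to an action on $\Sigma_H$ of the form
$$F_g(x)=\lambda_gx+b_g+\iota(\phi_g(x)),$$
where $\lambda\colon G\to U(H)$ and $b\colon G\to E$ are homomorphisms, and $\phi_g\colon\Sigma_H\to\R$ are odd continuous functions satisfying
\begin{equation}\label{eq:cocycle}
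\phi_{hg}=\lambda_h\phi_g+\phi_h\circ F_g.
\end{equation}
\end{lemma}
\begin{proof}
Let $[E]$ be the image of $E$ in $K_H$. The quotient map is a two-sheeted covering over $K_H\setminus[E]$, so every point of that set is a non-end point of some arc. On the other hand, a short arc starting at $[b]\in[E]$ lifts to a path starting at $b$. Hence it contains $[b+\iota(t)]=[b-\iota(t)]$ for all small $t>0$. Any two such arcs overlap, so $[b]$ is an end point of every arc containing it. Thus every homeomorphism $f$ of $K_H$ preserves $[E]$.

Near $x\notin E$ the map $f$ has two local lifts, which differ by a sign. Each maps short arcs of leaves monotonically into leaves. Exactly one is increasing on the arc through $x$, and by continuity it is increasing on nearby arcs. These increasing lifts fit together to a continuous map on $\Sigma_H\setminus E$. It extends continuously to a lift $F$ on $\Sigma_H$, since points of $[E]$ have only one preimage. Uniqueness of the increasing lift shows that $F(-x)=-F(x)$ and that $f\mapsto F$ is a homomorphism. In particular, $F$ is a homeomorphism which maps each leaf increasingly onto a leaf.

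Put $b=F(0)\in E$. By a theorem of van Kampen \cite{vK}, a continuous map from a compact connected abelian group to $\R/\Z$ which vanishes at $0$ is, in a unique way, the sum of a character and a continuous real function vanishing at $0$, taken modulo $1$. So for $r\in H$ we can write
$$(F(x)-b)(r)=x(r')+\phi_r(x)\bmod 1,\qquad r'\in H,\quad\phi_r(0)=0.$$
By uniqueness, $r'$ and $\phi_r$ depend additively on $r$. Thus $r'=\lambda r$ and $\phi_r=r\phi$ for some $\lambda\in\Q$ with $\lambda H\subseteq H$ and some continuous $\phi$. That is, $F(x)=\lambda x+b+\iota(\phi(x))$, and so
\begin{equation}\label{eq:leaf}
F(x+\iota(t))=F(x)+\iota\big(\lambda t+\phi(x+\iota(t))-\phi(x)\big).
\end{equation}
Since $\phi$ is bounded, $\lambda$ is the asymptotic slope of $F$ along leaves. Hence $\lambda>0$, and the corresponding number for $F^{-1}$ is $1/\lambda$. So $\lambda\in U(H)$. The function $\phi$ is odd because $F$ is odd and $\iota$ is injective. The remaining claims follow by composing two maps of this form and using uniqueness.
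\end{proof}

The next lemma compares the growth of arcs with the growth of the group. This counting idea is taken from \cite{Kato-sus} and \cite{LSXX}.

\begin{lemma}\label{lem:growth}
Let a finitely generated group $G$ of subexponential growth act expansively on $K_H$, and let $J$ be an arc in a leaf of $\Sigma_H$. Then $\max_{g\in B_k}\operatorname{length}F_g(J)$ is not bounded by any linear function of $k$.
\end{lemma}
\begin{proof}
Fix a metric $d$ on $K_H$ and an expansivity constant $c$. By compactness there is $k_0\geq1$ such that any two points at distance at least $c/2$ are moved more than $c$ apart by an element of $B_{k_0}$. Call an arc of a leaf {\em wide} if its end points $x,y$ satisfy $d([x],[y])>c$. By uniform continuity, all wide arcs have length at least some $\delta>0$.

Cut a wide arc at a point $z$ with $d([x],[z])=c/2$. Then $d([z],[y])>c/2$, so each of the two pieces is made wide by an element of $B_{k_0}$. Also, some subarc of $J$ is made wide by an element of some $B_{k_1}$. By induction, $J$ contains $2^j$ non-overlapping arcs, each of which is made wide by an element of $B_{k_1+jk_0}$. So there is $g$ in this ball with
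$$\operatorname{length}F_g(J)\geq\frac{\delta\,2^j}{|B_{k_1+jk_0}|}.$$
The right side grows exponentially in $j$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $G$ be a finitely generated group of subexponential growth. An action of $G$ on $K_H$ is expansive if and only if it is topologically conjugate to an affine action whose group of multipliers satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:linear}.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:linear} it suffices to conjugate an expansive action to an affine one. Lift it as in Lemma~\ref{lem:lift}.

If $\lambda_g=1$ for all $g$, then \eqref{eq:cocycle} gives $\sup|\phi_g|\leq C|g|$ for some $C$. By \eqref{eq:leaf}, $\operatorname{length}F_g(J)\leq\operatorname{length}J+2C|g|$, contrary to Lemma~\ref{lem:growth}. So there is $a\in G$ with $\lambda_a>1$.

Let $\mathcal B$ be the Banach space of odd continuous real functions on $\Sigma_H$ with the supremum norm. Define $\Theta_g\colon\mathcal B\to\mathcal B$ by
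$$\Theta_g(\psi)=\lambda_g^{-1}(\phi_g+\psi\circ F_g).$$
Then $\Theta_g$ multiplies all distances by $\lambda_g^{-1}$, and $\Theta_g\Theta_h=\Theta_{hg}$ by \eqref{eq:cocycle}. The contraction $\Theta_a$ has a unique fixed point $\psi$.

We claim that every $\Theta_g$ fixes $\psi$. Otherwise $\Theta_a$ and $\Theta_g\Theta_a\Theta_g^{-1}$ are contractions with different fixed points. Take an open ball containing both points. Sufficiently high powers of the two contractions map it onto disjoint subsets of itself. So the $2^k$ positive words of length $k$ in these two powers are distinct, and $G$ has exponential growth. This contradiction proves the claim.

Put $P(x)=x+\iota(\psi(x))$. The equation $\Theta_g(\psi)=\psi$ says that
\begin{equation}\label{eq:conj}
P(F_g(x))=\lambda_gP(x)+b_g,\qquad g\in G.
\end{equation}
The map $P$ is continuous and odd. It maps every leaf onto itself, because $\psi$ is bounded.

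Suppose that $P(x)=P(y)$ and $x\neq y$. Then $x$ and $y$ are the end points of an arc $J$ in a leaf. By \eqref{eq:conj}, the end points of $F_g(J)$ have the same image under $P$. Hence
$$\operatorname{length}F_g(J)=|\psi(F_g(x))-\psi(F_g(y))|\leq2\sup|\psi|$$
for all $g$, again contrary to Lemma~\ref{lem:growth}. So $P$ is an odd homeomorphism of $\Sigma_H$, and it induces the required conjugacy on $K_H$.
\end{proof}

\begin{corollary}\label{cor:which}
For a Knaster continuum $K$ the following are equivalent:
\begin{enumerate}
\item $\Z^2$ acts expansively on $K$;
\item some finitely generated group of subexponential growth acts expansively on $K$;
\item $K$ is homeomorphic to $\ilim(I,T_N)$ for some $N$ with at least two distinct prime divisors.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Theorem~\ref{thm:exist}. Assume (2), and write $K=K_H$. Theorem~\ref{thm:rigid} gives a group $\Gamma$ with no opposite places such that $H\cong\Z[\Gamma]=\Z[1/N]$. If $N$ were a prime $p$, we would have $\chi_\infty=-\chi_p$. So (3) holds.
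\end{proof}

\begin{remark}
Multiplication by a reduced fraction $m/n$ on a solenoid has entropy $\max\{\log m,\log n\}$, see \cite{LW}, and a two-to-one factor map preserves entropy. So in every expansive action covered by Theorem~\ref{thm:rigid}, the entropy of each element is given by the formula obtained for diagonal maps in \cite{AM}.
\end{remark}

\section{Expansive actions on tree-like continua}\label{sec:tree}

To pass to other groups we join copies of a continuum at a fixed point. For a locally compact space $Y$, let $Y^+=Y\cup\{\infty\}$ be its one-point compactification.

\begin{lemma}\label{lem:wedge}
Let $X$ be a tree-like continuum and $e\in X$. Let $\Omega$ be a non-empty, locally compact, separable metrizable space of dimension zero. Then $W=(\Omega\times(X\setminus\{e\}))^+$ is a tree-like continuum.
\end{lemma}
\begin{proof}
The space $W$ is compact and metrizable. It is a union of copies of $X$ through $\infty$, so it is connected. Take a finite partition of $\Omega^+$ into small clopen sets $\Omega_0\ni\infty,\Omega_1,\ldots,\Omega_k$, and a map $f$ of $X$ onto a tree $T$ with small fibers. Glue $k$ copies of $T$ at $f(e)$. If $\omega\in\Omega_i$ with $i\geq1$, send $(\omega,x)$ to $f(x)$ in the $i$th copy. Send all remaining points to the common point. This is a continuous map of $W$ onto a tree. Its fibers are as small as we wish, by uniform continuity of the quotient map $\Omega^+\times X\to W$.
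\end{proof}

\begin{proposition}\label{prop:product}
If $G_1$ and $G_2$ are infinite finitely generated groups, then $G_1\times G_2$ acts expansively, with a fixed point, on a tree-like continuum.
\end{proposition}
\begin{proof}
Let $K=K_{\Z[1/6]}$ and $e=[0]$. For $k=(k_1,k_2)\in\Z^2$ put $\Psi^k=\Psi_6^{k_1}\Psi_{12}^{k_2}$. The numbers $6$ and $12$ generate the same group as $2$ and $3$, so the proof of Theorem~\ref{thm:exist} gives:
\begin{itemize}
\item[(a)] if $x\neq x'$, then $|\pi_1(\Psi^kx)-\pi_1(\Psi^kx')|\geq1/6$ for some $k$.
\end{itemize}
Here $\pi_1$ is the function $\pi_r$ with $r=1$. We also have:
\begin{itemize}
\item[(b)] if $x\neq e$, then every row and every column of $\Z^2$ contains a point $k$ with $\pi_1(\Psi^kx)\geq1/12$.
\end{itemize}
Indeed, along a row or a column the numbers $6^{k_1}12^{k_2}$ generate $\Z[1/6]$ additively, so $\pi_1(\Psi^kx)\neq0$ somewhere on it. The subsequent values are the iterates of this one under $T_6$ or $T_{12}$, and they cannot all lie in $[0,1/12)$.

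The Cayley graph of $G_i$ contains a bi-infinite geodesic $\omega_i\colon\Z\to G_i$. Call such a geodesic {\em normalized} if $0$ is the smallest index at which $|\omega_i(j)|$ is minimal. Since $|\omega_i(j)|\geq|j|-|\omega_i(0)|$, every geodesic has exactly one normalized shift, and the amount of the shift is locally constant in the topology of pointwise convergence. Let $\Omega$ be the space of pairs $\omega=(\omega_1,\omega_2)$ of normalized geodesics, and write $\omega(k)=(\omega_1(k_1),\omega_2(k_2))$. The space $\Omega$ is the disjoint union of the compact, open, zero-dimensional sets $\{\omega:\omega(0)=g\}$.

For $g\in G_1\times G_2$ let $\kappa(g,\omega)\in\Z^2$ be the vector for which
$$(g\cdot\omega)(k):=g\,\omega(k+\kappa(g,\omega))$$
is normalized. Then $\kappa$ is continuous, and $\kappa(hg,\omega)=\kappa(h,g\cdot\omega)+\kappa(g,\omega)$. So
$$g(\omega,x)=(g\cdot\omega,\Psi^{\kappa(g,\omega)}x)$$
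defines an action on $W=(\Omega\times(K\setminus\{e\}))^+$ which fixes $\infty$. By Lemma~\ref{lem:wedge}, $W$ is a tree-like continuum.

For each of the finitely many pairs $s=(s_1,s_2)$ of elements of word length one, define $\Phi_s\colon W\to I$ as follows. Put $\Phi_s(\omega,x)=\pi_1(x)$ if $\omega(0,0)$ is the identity and $\omega(1,1)=s$, and put $\Phi_s=0$ elsewhere. These functions are continuous. Suppose that $z=(\omega,x)$ and $z'\in W$ satisfy
\begin{equation}\label{eq:close}
|\Phi_s(gz)-\Phi_s(gz')|<1/12\quad\text{for all $g$ and $s$.}
\end{equation}
It suffices to show that $z'=z$.

Given $k$, take $g=\omega(k)^{-1}$ and $s=g\,\omega(k+(1,1))$. Then $\kappa(g,\omega)=k$ and $\Phi_s(gz)=\pi_1(\Psi^kx)$. If this number is at least $1/12$, then $\Phi_s(gz')\neq0$. In that case $z'=(\omega',x')$, and $\omega_i'$ traverses the oriented edge from $\omega_i(k_i)$ to $\omega_i(k_i+1)$ for $i=1,2$. By (b), $\omega_i'$ traverses every oriented edge of $\omega_i$. Both are normalized geodesics, so $\omega'=\omega$. Now \eqref{eq:close} gives $|\pi_1(\Psi^kx)-\pi_1(\Psi^kx')|<1/12$ for all $k$, and (a) gives $x'=x$.
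\end{proof}

\begin{theorem}\label{thm:groups}
Let $G$ be a countable group. If some subgroup of $G$ maps homomorphically onto a product of two infinite finitely generated groups, then $G$ acts expansively on a tree-like continuum.
\end{theorem}
\begin{proof}
Call the subgroup $G_0$. By Proposition~\ref{prop:product}, it acts expansively on a tree-like continuum $X$ with a fixed point $e$. Let $Y$ be the quotient of $G\times(X\setminus\{e\})$ by the relation $(gh,x)\sim(g,hx)$ for $h\in G_0$. Left multiplication gives an action of $G$ on $Y^+$. Since $Y$ is homeomorphic to $(G/G_0)\times(X\setminus\{e\})$, Lemma~\ref{lem:wedge} shows that $Y^+$ is a tree-like continuum.

Let $\Phi\colon Y^+\to X$ send the class of $(1,x)$ to $x$, and all other points to $e$. This map is continuous and $G_0$-equivariant. Let $z\neq z'$, where $z$ is the class of $(g,x)$. Then $\Phi(g^{-1}z)=x\neq\Phi(g^{-1}z')$, and some element of $G_0$ separates these two points by more than the expansivity constant of $X$. Thus the action of $G$ is expansive.
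\end{proof}

\begin{corollary}\label{cor:poly}
A finitely generated group of polynomial growth acts expansively on some tree-like continuum if and only if it is not virtually cyclic.
\end{corollary}
\begin{proof}
By Gromov's theorem \cite{Gro} the group is virtually nilpotent. If it is not virtually cyclic, then it contains $\Z^2$, and Theorem~\ref{thm:groups} applies. If it is virtually cyclic and acts expansively, then a generator of a cyclic subgroup of finite index is an expansive homeomorphism. Tree-like continua have none \cite{Mou-tree}.
\end{proof}

\begin{example}
A finitely generated nilpotent group which is not virtually cyclic maps onto $\Z^2$, so it acts expansively even on the chainable continuum $\ilim(I,T_6)$.

The first Grigorchuk group is a torsion group of subexponential growth, and it contains a product of two infinite finitely generated groups, see \cite[Chapter VIII]{dlH}. By Theorem~\ref{thm:groups} it acts expansively on a tree-like continuum. It has no non-trivial homomorphism to $\Q_{>0}$, so by Theorem~\ref{thm:rigid} it acts expansively on no Knaster continuum.
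\end{example}

\begin{thebibliography}{99}

\bibitem{AM} A.\ Anu\v si\'c, C.\ Mouron, {\em Topological entropy of diagonal maps on inverse limit spaces}, arXiv preprint, October 2020.

\bibitem{AM2} A.\ Anu\v si\'c, C.\ Mouron, {\em Strongly commuting interval maps}, arXiv:2010.15328.

\bibitem{Gro} M.\ Gromov, {\em Groups of polynomial growth and expanding maps}, Publ.\ Math.\ IH\'ES {\bf 53} (1981), 53--73.

\bibitem{dlH} P.\ de la Harpe, {\em Topics in Geometric Group Theory}, University of Chicago Press, 2000.

\bibitem{vK} E.\ R.\ van Kampen, {\em On almost periodic functions of constant absolute value}, J.\ London Math.\ Soc.\ {\bf 12} (1937), 3--6.

\bibitem{Kato-sus} H.\ Kato, {\em The nonexistence of expansive homeomorphisms of Suslinian continua}, J.\ Math.\ Soc.\ Japan {\bf 42} (1990), 631--637.

\bibitem{Kato-chain} H.\ Kato, {\em The nonexistence of expansive homeomorphisms of chainable continua}, Fund.\ Math.\ {\bf 149} (1996), 119--126.

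\bibitem{KM} H.\ Kato, C.\ Mouron, {\em Hereditarily indecomposable compacta do not admit expansive homeomorphisms}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 136} (2008), 3689--3696.

\bibitem{KNT} A.\ Katok, V.\ Ni\c tic\u a, A.\ T\"or\"ok, {\em Non-abelian cohomology of abelian Anosov actions}, Ergodic Theory Dynam.\ Systems {\bf 20} (2000), 259--288.

\bibitem{Kw} J.\ Kwapisz, {\em Homotopy and dynamics for homeomorphisms of solenoids and Knaster continua}, Fund.\ Math.\ {\bf 168} (2001), 251--278.

\bibitem{LSXX} B.\ Liang, E.\ Shi, Z.\ Xie, H.\ Xu, {\em The nonexistence of expansive actions on Suslinian continua by groups of subexponential growth}, arXiv:2104.06156.

\bibitem{LW} D.\ Lind, T.\ Ward, {\em Automorphisms of solenoids and $p$-adic entropy}, Ergodic Theory Dynam.\ Systems {\bf 8} (1988), 411--419.

\bibitem{MT} T.\ Meyerovitch, M.\ Tsukamoto, {\em Expansive multiparameter actions and mean dimension}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 371} (2019), 7275--7299.

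\bibitem{Mou-tree} C.\ Mouron, {\em Tree-like continua do not admit expansive homeomorphisms}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 130} (2002), 3409--3413.

\bibitem{SWXX} E.\ Shi, S.\ Wang, Z.\ Xie, H.\ Xu, {\em The nonexistence of expansive polycyclic group actions on the circle $\mathbb S^1$}, arXiv:2203.12494.

\bibitem{Wil} R.\ F.\ Williams, {\em A note on unstable homeomorphisms}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 6} (1955), 308--309.

\end{thebibliography}
\end{document}
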